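\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Screening in interacting quantum crystals at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact Gibbs state of electrons on a three-dimensional lattice, with long-range Coulomb repulsion and arbitrary finite-range hopping and interactions. We prove that there is no dielectric phase at any positive temperature: on the length scale $R$, the screened interaction is bounded above by $O(R^{-1/4})$ times the size of the bare one, uniformly in the volume. No smallness, symmetry or decay of correlations is assumed. For the half-filled Hubbard model and for crystals with random ionic charges we prove a matching lower bound, so that slowly varying defects are totally screened. The main step is to identify the screened interaction, up to lower order terms, with the negative of a Gram matrix.
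\end{abstract}
\maketitle

\section{Introduction}

A foreign charge inserted in a solid polarizes its surroundings. If the electrons are bound, this only divides the Coulomb tail of the charge by a dielectric constant, and the screening is partial. If some electrons can travel over long distances, they form a cloud that cancels the tail, and the screening is total. Since thermal excitation always frees a few electrons, total screening is expected at every positive temperature, even in band and Mott insulators.

This picture has been confirmed in mean-field theory. In the reduced Hartree-Fock model, Canc\`es and Lewin \cite{CL} proved partial screening for insulators at zero temperature, and Levitt \cite{Le} proved total screening of small defects at any positive temperature (see \cite{CZ} for weak disorder). The positive temperature results use an explicit formula for the susceptibility of independent particles, which has no counterpart for interacting electrons.

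Much less is known beyond mean field. For classical charges, Debye screening was established at low density or high temperature in \cite{Br,BF,Im}. For quantum charges, Debye-H\"uckel theory has been obtained as a combined classical and mean-field limit of charge-symmetric Boltzmann gases \cite{Fo}, and correlations are expected to decay only algebraically \cite{AM}. The Stillinger-Lovett sum rule, which expresses total screening, has been derived under clustering assumptions \cite{MG,Ma}. The possible existence of dielectric phases of quantum Coulomb systems is one of the open questions listed by Brydges and Martin \cite[Section I.A]{BM}. Here we show that lattice fermions have no such phase at any positive temperature.

Let $\Lambda=\{1,\dots,L\}^3$ with $L\ge2$. Each site $x\in\Lambda$ carries an ionic charge $z_x$ and $m$ fermionic orbitals, with annihilation operators $a_{x\sigma}$ and occupation $n_x=\sum_{\sigma=1}^m a_{x\sigma}^*a_{x\sigma}$. The Coulomb kernel $\vc(x)\sim1/(4\pi|x|)$ is the decaying solution of the lattice Poisson equation $-\Delta\vc=\delta_0$ on $\Z^3$. The Hamiltonian and the electrostatic potential are
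\begin{align}\label{eq:H}
H=K+\frac12\sum_{x,y\in\Lambda}\vc(x-y)(n_x-z_x)(n_y-z_y),\qquad
\phi_x=\sum_{y\in\Lambda}\vc(x-y)(n_y-z_y).
\end{align}
We make two assumptions, with arbitrary constants $r_0,J,\zeta>0$.
\begin{itemize}
\item $K=\sum_{x\in\Lambda}K_x$, where $K_x$ is self-adjoint, conserves the particle number, involves only the orbitals within distance $r_0$ of $x$, and satisfies $\|K_x\|\le J$.
\item The ions can be neutralized by partially filled sites: $\zeta\le z_x\le m-\zeta$.
\end{itemize}
The operator $K$ contains the chemical potential. It may also contain hopping, crystal and magnetic fields, disorder, and any short-range many-body interaction. We fix $0<\beta<\infty$ and consider the Gibbs state $\omega(A)=\Tr(\Gamma A)$, with $\Gamma=e^{-\beta H}/\Tr e^{-\beta H}$. Since $J$ and $\beta$ are arbitrary, normalizing the charge to one does not restrict the strength of the Coulomb interaction.

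A defect is a real charge distribution $\nu$ on $\Lambda$, which replaces $z$ by $z-\nu$. Let $F(\nu)=-\beta^{-1}\log\Tr e^{-\beta H(z-\nu)}$ be the free energy. Its gradient is the mean total potential, so the potential of the defect together with its screening cloud is
\begin{align*}
V(\nu)=\nabla F(\nu)-\nabla F(0).
\end{align*}
The linear part of this map is the screened interaction $W=F''(0)$, with kernel
\begin{align}\label{eq:W}
W(x,y)=\vc(x-y)-\beta\,(\phi_x;\phi_y),
\end{align}
where $(\cdot\,;\cdot)$ is the Duhamel covariance. This is the many-body version of the operator $\varepsilon^{-1}\vc$ studied in \cite{Le}. On sets of diameter $R$, the quadratic form of $\vc$ has size $R^2$, and so does that of $W$ in a dielectric. Our main result is the following, where $\|\cdot\|$ and $\jb{\cdot,\cdot}$ refer to $\ell^2(\Lambda)$.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $m,r_0,J,\zeta$ and $\beta$, such that for all $R\ge1$ and all $\nu$ whose support has diameter at most $R$,
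\begin{align*}
\jb{\nu,W\nu}\le CR^{7/4}\|\nu\|^2 .
\end{align*}
If $\|\nu\|_\infty\le\zeta/2$, then also $\jb{\nu,V(\nu)}\le CR^{7/4}\|\nu\|^2$.
\end{theorem}

To interpret this, consider the macroscopic scaling of \cite{CL}. Take a nonzero $\nu\in C_c(\R^3)$ and let $\nu_R=R^{-3}\nu(\cdot/R)$, with $\Lambda$ translated and large enough to contain its support. The rescaled bare energy $R\jb{\nu_R,\vc\nu_R}$ tends to a positive limit. In a dielectric the same would be true of $R\jb{\nu_R,V(\nu_R)}$. Theorem~\ref{thm:main} gives instead
\begin{align*}
R\jb{\nu_R,V(\nu_R)}\le C_\nu R^{-1/4},
\end{align*}
uniformly in $L$, so partial screening is impossible.

This bound leaves open the possibility of over-screening, where the cloud reverses the sign of the tail. We exclude it in two situations.

\begin{theorem}\label{thm:total}
Let $\nu$ and $\psi$ be supported in a common set of diameter at most $R$, where $R\ge1$, and let $\|\nu\|_\infty\le\zeta/4$.
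\begin{enumerate}
\item[(i)] \textup{(Half-filled Hubbard model.)} Let $m=2$, $z\equiv\zeta=1$ and
\begin{align*}
K=\sum_{x,y,\sigma}t_{xy}\,a_{x\sigma}^*a_{y\sigma}+U\sum_x\big(a_{x1}^*a_{x1}-\tfrac12\big)\big(a_{x2}^*a_{x2}-\tfrac12\big),
\end{align*}
where $U\ge0$, and $t$ is real, symmetric, of finite range and connects only sites of opposite parity. Then
\begin{align*}
|\jb{\psi,V(\nu)}|\le CR^{7/4}\|\psi\|\|\nu\|.
\end{align*}
\item[(ii)] \textup{(Random ions.)} Let $K$ be arbitrary. Let the $z_x$ be independent, with densities $\pi_x\in C^1(\R)$ supported in $[\zeta,m-\zeta]$ and such that $\int(\pi_x')^2/\pi_x\le I$. Then, with $C$ depending also on $I$,
\begin{align*}
\E\,|\jb{\psi,V(\nu)}|\le CR^{7/4}\|\psi\|\|\nu\|.
\end{align*}
\end{enumerate}
\end{theorem}

In both cases $R\jb{\psi_R,V(\nu_R)}\to0$ (in probability in the second) for all $\psi,\nu\in C_c(\R^3)$. The macroscopic potential of the defect therefore vanishes, which is total screening.

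By \eqref{eq:W}, Theorem~\ref{thm:main} is a lower bound on a variance. As in the Cram\'er-Rao inequality, such bounds come from cheap deformations of the state that shift the mean. Ginibre \cite{Gi} bounded the compressibility of classical gases in this way by inserting particles. Ji and Wang \cite{JW} recently obtained volume-independent bounds for quantum spin systems with finite-range interactions, using time-filtered commutators and the KMS condition (see also \cite{CAN}). We follow the same general strategy. However, a variance bound that is sharp only up to a constant factor would not exclude a dielectric, and we need the exact leading order. There are three ingredients.

First, we insert charge with a local map $\partial_y$ that differentiates with respect to the occupation of one orbital, and so adds charge at a rate exactly equal to one. Its effect on the dynamics at $x$ is that of a fixed unit charge, up to an error of order almost $|x-y|^{-2}$. This follows from a second-order estimate of Lieb-Robinson type \cite{LR} for Coulomb forces. Second, $\partial_y$ causes rare large energy transfers whose cost we cannot control. We filter them out, and restore the unit rate with an operator-valued weight. Third, the KMS condition turns these two facts into an approximate representation of $-W$ as a Gram matrix.

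\begin{remark}[The Stillinger-Lovett rule]
Let $f$ be supported in the interior of $\Lambda$, in a set of diameter $R$, and let $n(f)=\sum_xf(x)n_x$. Theorem~\ref{thm:main} with $\nu=-\Delta f$ reads
\begin{align*}
\beta\,(n(f);n(f))\ge\|\nabla f\|^2-CR^{7/4}\|\Delta f\|^2 .
\end{align*}
The Stillinger-Lovett rule asserts that the left side is asymptotic to $\|\nabla f\|^2$ for slowly varying $f$. One inequality thus always holds. We do not expect the other to hold without some hypothesis. The covariance of $\phi$ should not decay when two phases with different mean potentials coexist, and the rule fails at the critical point of the asymmetric models of \cite{AF}.
\end{remark}

\begin{remark}[Point charges]
When $\nu$ is the indicator of a cube of side $R$, the theorem bounds the average of $W(x,y)$ over that cube by $CR^{-5/4}$. The linearly screened potential of a point charge therefore cannot keep a positive fraction of its Coulomb tail throughout a large region. We do not obtain pointwise decay for a single defect. The exponent $7/4$ is not optimal, and mean-field theory \cite{Le} suggests that it can be replaced by $0$.
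\end{remark}

\begin{remark}[Continuum models]
The model \eqref{eq:H} includes the finite-difference discretization of the many-body Schr\"odinger operator of a crystal on any fixed grid, with $z$ the mean ionic charge and the periodic potential placed in $K$. Our constants are not uniform in the mesh size, and we do not treat the continuum. They also diverge as $\beta\to\infty$, as is expected for insulators.
\end{remark}

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:est} contains bounds on the potential and on the dynamics. In Section~\ref{sec:W} we construct the Gram representation and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:total} is proved in Section~\ref{sec:defect}.

\section{Notations}\label{sec:not}

From now on $|x|$ is the sup norm on $\Z^3$ and $\jb x=1+|x|$. We write $x'\sim x$ for nearest neighbors. Constants $C$ depend only on $m,r_0,J,\zeta,\beta$ and on parameters that have been explicitly fixed.

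The kernel $\vc$ differs from the Euclidean Coulomb potential by $O(|x|^{-3})$ \cite[Theorem 4.3.1]{LL}. Its finite differences of order $j=0,1,2$ are therefore $O(\jb x^{-1-j})$. We will use the elementary bounds
\begin{align}\label{eq:conv}
\sum_{u}\jb{x-u}^{-3}\jb u^{-s}\le C(1+\log\jb x)\jb x^{-s},\qquad
\sum_{u}\jb{x-u}^{-2}\jb u^{-s}\le C\jb x^{1-s},
\end{align}
which hold uniformly for $s$ in compact subsets of $(1,3)$.

We set $A(t)=e^{itH}Ae^{-itH}$ and $\dot A=i[H,A]$. The Fock space is finite-dimensional, so $A(t)$ is entire and bounded on horizontal strips. This justifies all the contour shifts below. The KMS condition is
\begin{align}\label{eq:KMS}
\omega(BA)=\omega(AB(i\beta))=\omega(A(-i\beta)B).
\end{align}
The Duhamel covariance is defined by
\begin{align*}
(A;B)=\frac1\beta\int_0^\beta\omega(A(-i\tau)B)\,d\tau-\omega(A)\omega(B),
\end{align*}
and \eqref{eq:KMS} gives
\begin{align}\label{eq:duh}
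\beta\frac{d}{dt}(A;B(t))=i\,\omega([A,B(t)]).
\end{align}
If $H_{\rm C}=H-K$ is the Coulomb energy, then
\begin{align}\label{eq:HC}
[H_{\rm C},a_{x\sigma}]=-\big(\phi_x+\tfrac12\vc(0)\big)a_{x\sigma}=-a_{x\sigma}\big(\phi_x-\tfrac12\vc(0)\big).
\end{align}

All our operators are even or odd in the fermion fields. For odd $A$, let $D_AY$ be $[A,Y]$ if $Y$ is even and $\{A,Y\}$ if $Y$ is odd. This is a graded derivation. We abbreviate $a_y=a_{y1}$ and define
\begin{align*}
\partial_y=D_{a_y^*}D_{a_y}=-D_{a_y}D_{a_y^*}.
\end{align*}
Then $\partial_y(a_y^*a_y)=1$, $\partial_y\phi_x=\vc(x-y)$ and $\partial_ya_{x\sigma}=\partial_ya_{x\sigma}^*=0$. An expression such as $\partial_yY(t)$ always means $\partial_y(Y(t))$. Dropping the index $y$, we have
\begin{align}\label{eq:leib}
\partial(AB)=(\partial A)B+A\,\partial B\pm(D_aA)(D_{a^*}B)\pm(D_{a^*}A)(D_aB).
\end{align}
If $Y$ is even, then $\partial Y$ commutes with $a$ and $a^*$, and
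\begin{align}\label{eq:fact}
\|[Y,a^*]-(\partial Y)a^*\|\le6\|[a^*a,Y]\|.
\end{align}
Indeed, $Y'=[a^*a,[a^*a,Y]]$ has norm at most $\|[a^*a,Y]\|$. The rest $Y-Y'$ has the form $Y_0+Y_1a^*a$, with $Y_0,Y_1$ even and not involving this orbital, and it does not contribute to the left side of \eqref{eq:fact}.

\section{General results and estimates}\label{sec:est}

\subsection{Moments of the potential}

The norm of $\phi_x$ grows with $L$, but its moments do not. We combine the energy-entropy inequality \cite{Se} with the mean value property, which is used in a related way for classical gases in \cite{Th}.

\begin{lemma}\label{lem:pot}
For every $c>0$ there is $C_c$ such that $\omega(e^{c|\phi_x|})\le C_c$ for all $x\in\Z^3$. In particular $\omega(\phi_x^{2N})^{1/2N}=o(N)$ as $N\to\infty$, uniformly in $x,L,K$ and $z$.
\end{lemma}

\begin{proof}
\textbf{Step 1: occupied sites.} Let $p_j$ be the eigenvalues of $\Gamma$. In an eigenbasis of $H$, any operator $A$ satisfies
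\begin{align}\label{eq:EEB}
\beta\,\omega(A^*[H,A])=\sum_{i,j}|A_{ij}|^2p_j\log\frac{p_j}{p_i}\ge\sum_{i,j}|A_{ij}|^2(p_j-p_i)\ge-\omega(AA^*).
\end{align}
We take $A=a_{x\sigma}P$, with $x\in\Lambda$ and $P=e^{c\phi_x/2}$, and write $n=a_{x\sigma}^*a_{x\sigma}$. Then $AA^*\le CP^2$, and \eqref{eq:HC} gives $A^*[H_{\rm C},A]=-n(\phi_x-\frac12\vc(0))P^2$.

Each $K_u$ is a bounded combination of a bounded number of monomials $k$ that conserve the particle number. These satisfy $[\phi_x,k]=\epsilon k$ with $|\epsilon|\le C\jb{x-u}^{-2}$. If $|x-u|\le r_0$, it follows that $A^*[K_u,A]=PZP$ with $\|Z\|\le C$. If $|x-u|>r_0$, the self-adjoint part of $A^*[K_u,A]$ is $-\frac12n[P,[P,K_u]]$, and
\begin{align*}
[P,[P,k]]=4\sinh^2(c\epsilon/4)\,PkP .
\end{align*}
Since $\sum_u\jb{x-u}^{-4}<\infty$, the real part of \eqref{eq:EEB} yields $\omega(n\phi_xP^2)\le C\omega(P^2)$. For $t>0$ we have $nP^2\le e^{ct}+t^{-1}(n\phi_xP^2+1/c)$. Summing over $\sigma$, we get
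\begin{align}\label{eq:occ}
\omega(n_xe^{c\phi_x})\le\frac Ct\,\omega(e^{c\phi_x})+C_{t,c}.
\end{align}

\textbf{Step 2: maximum principle.} The operators $\phi_x$ and $n_y$ all commute. Where $n_x=0$ we have $\Delta\phi(x)=z_x\ge\zeta$. By Jensen's inequality, for $x\in\Lambda$,
\begin{align*}
e^{c\phi_x}\le n_xe^{c\phi_x}+e^{-c\zeta/6}\,\frac16\sum_{x'\sim x}e^{c\phi_{x'}}.
\end{align*}
Outside $\Lambda$, the function $x\mapsto\omega(e^{c\phi_x})$ is subharmonic and tends to $1$ at infinity. Its supremum $S$ is therefore finite, and by \eqref{eq:occ}
\begin{align*}
S\le\max\big(1,(e^{-c\zeta/6}+C/t)S+C_{t,c}\big).
\end{align*}
Taking $t$ large bounds $S$. The argument for $e^{-c\phi_x}$ is the same, with $A=a_{x\sigma}^*e^{-c\phi_x/2}$ and with $m-n_x$ in place of $n_x$. The last assertion follows from $|\phi|^{2N}\le(2N/c)^{2N}e^{c|\phi|}$, since $c$ is arbitrary.
\end{proof}

\subsection{Propagation estimates}

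The last bound in the next lemma compares the insertion of an electron at $y$ with the insertion of a fixed unit charge.

\begin{lemma}\label{lem:LR}
For every $\eta\in(0,1)$ there is $M\ge1$ such that, for all $x,y,y'\in\Lambda$ with $y'\sim y$, all $s,t\in\R$ and all $Y\in\{a_{x\sigma},a_{x\sigma}^*,\phi_x\}$,
\begin{align}
\|D_{a_y}Y(t)\|+\|D_{a_y^*}Y(t)\|&\le Me^{Mt^2}\jb{x-y}^{-1+\eta},\label{eq:LR1}\\
\|[a_y^*a_y,Y(t)]\|+\|(\partial_y-\partial_{y'})Y(t)\|+\|D_{a_y(s)}\partial_yY(t)\|&\le Me^{M(t^2+s^2)}\jb{x-y}^{-2+\eta},\label{eq:LR2}\\
\Big\|\partial_yY(t)-\partial_yY(0)-i\int_0^t[\phi_y(s),Y(t)]\,ds\Big\|&\le Me^{Mt^2}\jb{x-y}^{-2+\eta}.\label{eq:LR3}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: equations of motion.} We attach to $x\in\Lambda$ the bilinears $h=a_{x\sigma}^*a_{x'\sigma'}$ and the fields $E=\phi_x-\phi_{x'}$, where $x'\in\Lambda$ is $x$ or one of its neighbors. The symbols $P_u,P_u'$ stand for polynomials, with bounded degree and coefficients, in the bilinears attached to sites at bounded distance from $u$.

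For distinct orbitals we have $a_i^*a_k=[a_i^*a_j,a_j^*a_k]$ and $a_j=[a_i,a_i^*a_j]$. Since $\Lambda$ is a cube, every local number-conserving polynomial is thus of the form $P_u$, and $[K,a_{x\sigma}]$ is a bounded sum of terms $P_xa_{x\sigma}P_x'$. Number conservation also gives
\begin{align*}
[K_u,\phi_x]=\sum_{w\in\Lambda,\ |w-u|\le r_0}\big(\vc(x-w)-\vc(x-u)\big)[K_u,n_w].
\end{align*}
Together with \eqref{eq:HC}, this yields
\begin{equation}\label{eq:motion}
\begin{aligned}
\dot h&=iEh+P_x, &\dot E&=\sum_u\jb{x-u}^{-3}P_u,\\
\dot a_{x\sigma}&=-i\phi_xa_{x\sigma}+\sum P_xa_{x\sigma}P_x',\qquad &\dot\phi_x&=\sum_u\jb{x-u}^{-2}P_u,
\end{aligned}
\end{equation}
and a similar equation for $a_{x\sigma}^*$. The polynomials do not depend on $z$.

\textbf{Step 2: a comparison argument.} Let $\cD$ act linearly on products of these observables at time $t$, and commute with $d/dt$. Let $p_x(t),e_x(t),f_x(t),g_x(t)$ be the largest norms of $\cD$ applied respectively to the bilinears at $x$, the fields at $x$, $\phi_x$, and the operators $a_{x\sigma},a_{x\sigma}^*$, all at time $t$. We apply $\cD$ to \eqref{eq:motion} and expand by the graded Leibniz rule, allowing for errors in that rule.

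Fix $k\in\{1,2\}$ and $T,A\ge1$, and write $\rho_x=\jb{x-y}$. We assume that
\begin{align}\label{eq:init}
p_x(0)+e_x(0)\le A\rho_x^{-k-1},\qquad f_x(0)+g_x(0)\le A\rho_x^{-k}.
\end{align}
We also assume that, for $0\le t\le T$, the Leibniz errors are at most $A\rho_x^{-k-1}$ for $Eh$ and $P_x$, and at most $A\rho_x^{-k+\eta}$ in the equations for $a_{x\sigma},a_{x\sigma}^*$. We claim that on $[0,T]$
\begin{align}\label{eq:claim}
p_x+e_x\le CAe^{CT^2}\rho_x^{-k-1+\eta},\qquad f_x+g_x\le CAe^{CT^2}\rho_x^{-k+\eta}.
\end{align}

The factors $E$ and $\phi_x$ are not uniformly bounded, but they are self-adjoint. If $Z'(t)=iE(t)Z(t)+Z_1(t)$ with $E(t)$ self-adjoint, then $\|Z(t)\|\le\|Z(0)\|+\int_0^t\|Z_1\|$. Hence, for some $C_1$,
\begin{align*}
p_x(t)&\le A\rho_x^{-k-1}+C_1\int_0^t\Big(e_x+\sum_{|u-x|\le C_1}p_u+A\rho_x^{-k-1}\Big),\\
e_x(t)&\le A\rho_x^{-k-1}+C_1\int_0^t\sum_u\jb{x-u}^{-3}\big(p_u+A\rho_u^{-k-1}\big).
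\end{align*}
We construct a supersolution whose decay rate decreases with time. Set
\begin{align*}
\bar p_x=Ae^{\mu t}\rho_x^{-k-1+\frac\eta3(1+\frac tT)},\qquad
\mu_x=\mu+\frac{\eta}{3T}\log\rho_x,\qquad\bar e_x=\frac{\mu_x}{2C_1}\bar p_x .
\end{align*}
Then $\bar p_x'=\mu_x\bar p_x$ and $\bar e_x'=\mu_x^2\bar p_x/(2C_1)$. By \eqref{eq:conv}, the two integral inequalities are reversed for $(\bar p,\bar e)$ as soon as $\mu\ge C$ and $\mu_x^2\ge C(1+\log\rho_x)$. This holds when $\mu$ is a large multiple of $T/\eta$, and the first half of \eqref{eq:claim} follows.

The bound on $f_x$ now follows from the equation for $\phi_x$ and the second inequality in \eqref{eq:conv}. The bound on $g_x$ follows from the equations for $a_{x\sigma},a_{x\sigma}^*$ and Gronwall's lemma. Negative times are treated in the same way, and we take $T=1+|t|$.

\textbf{Step 3: first order.} For $\cD=D_{a_y}$ or $D_{a_y^*}$ the Leibniz rule is exact, and \eqref{eq:init} holds with $k=1$ and $A=C$. This proves \eqref{eq:LR1}. It also shows that $\cD h(t)$ and $\cD E(t)$ are $O(e^{Ct^2}\rho_x^{-2+\eta})$.

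\textbf{Step 4: second order.} Let $|Y|_1$ be the largest of the norms $\|D_cY\|$ for $c\in\{a_y,a_y^*,a_{y'},a_{y'}^*,a_y(s)\}$. Let $\cD$ be one of
\begin{align*}
[a_y^*a_y,\cdot\,],\qquad\partial_y-\partial_{y'},\qquad D_{a_y(s)}\partial_y .
\end{align*}
By \eqref{eq:leib} and $\|\partial_yY\|\le2|Y|_1$, the Leibniz error of $\cD$ on a product $YY'$ is at most $8|Y|_1|Y'|_1$. We use Step 3 with $\eta/2$, together with $\|D_{a_y(s)}Y(t)\|=\|D_{a_y}Y(t-s)\|$. The errors then satisfy the assumptions of Step 2 with $k=2$ and $A=Ce^{C(T^2+s^2)}$.

It remains to check \eqref{eq:init}. At $t=0$, all three maps annihilate $h$, $a_{x\sigma}$ and $a_{x\sigma}^*$ unless $x$ is near $y$. The first and third annihilate $\phi_x$ and $E$. The second maps them to first and second differences of $\vc$. This proves \eqref{eq:LR2}.

For \eqref{eq:LR3}, let $Y^\epsilon(t)$ be the observables and dynamics obtained by replacing $z$ by $z-\epsilon\delta_y$. This adds $\epsilon\phi_y$ and a constant to $H$, and adds $\epsilon\vc(x-y)$ to $\phi_x$. The equations \eqref{eq:motion} are the same for all $\epsilon$, so we may take
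\begin{align*}
\cD Y(t)=\partial_yY(t)-\frac{d}{d\epsilon}Y^\epsilon(t)\Big|_{\epsilon=0}.
\end{align*}
The Leibniz error is that of $\partial_y$. At $t=0$, $\cD$ annihilates all the basic observables except $a_y^*a_y$. Step 2 therefore applies with $k=2$. For $Y$ as in the statement, Duhamel's formula identifies $\cD Y(t)$ with the operator in \eqref{eq:LR3}.
\end{proof}

\section{The screened interaction}\label{sec:W}

We fix $\eta=1/300$, take $M$ from Lemma~\ref{lem:LR}, and set $\lambda=32M$. We may assume that $R\le L$. We may also assume that $R$ is larger than any given constant, since $W\le\vc$ as quadratic forms. Let
\begin{align*}
\ell=R^{4/7},\qquad N=\lceil\kappa\log R\rceil,\qquad Q_y=\{u\in\Lambda:|u-y|\le\ell\},
\end{align*}
where $\kappa>0$ is a small constant chosen below. Each side of the box $Q_y$ has at least $\ell$ sites. We write $A\lesssim B$ for $A\le CR^{j\eta}B$, where $j$ is an integer that never exceeds $10$.

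\subsection{Filtered operators}

We use two probability densities on $\R$:
\begin{align*}
\theta(t)=\sqrt{\lambda/\pi}\,e^{-\lambda t^2},\qquad k(s)=c_N\Big(\frac{\sin Ns}{Ns}\Big)^4e^{-\lambda s^2},
\end{align*}
where the normalization satisfies $c_N\le CN$. For $|\tau|\le\beta$,
\begin{equation}\label{eq:k}
\begin{gathered}
\int k(s)e^{\lambda s^2}ds\le C,\qquad\int|s|k(s)\,ds\le\frac CN,\qquad|k'(s)|\le CN^2e^{-\lambda s^2/2},\\
|k(s-i\tau)|\le Ce^{CN}e^{-\lambda s^2},\qquad|\theta(t-i\tau)|\le e^{\lambda\beta^2}\theta(t).
\end{gathered}
\end{equation}
Let $\theta*A=\int\theta(t)A(t)\,dt$. In an eigenbasis of $H$ with energies $E_i$, this multiplies $A_{ij}$ by $e^{-(E_i-E_j)^2/4\lambda}$. In particular,
\begin{align}\label{eq:pos}
\omega(A^*\,\theta*A)\ge0 .
\end{align}

We define a filtered annihilation operator $b_u$, its insertion rate $c_u$, and a weight $w_y$ by
\begin{gather*}
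b_u=\int k(s)a_u(s)\,ds,\qquad c_u=\{b_u,a_u^*\},\qquad\bar c_y=\avg_{u\in Q_y}c_u,\\
d_y=1-\theta*\bar c_y,\qquad w_y=\sum_{j=0}^{N-1}d_y^{\,j}.
\end{gather*}
Thus $w_y$ is a truncated Neumann series for the inverse of $\theta*\bar c_y$.

To estimate these operators, call a \emph{word} at $y$ a product of $p\ge0$ factors $a_{u_j}(t_j)$ or $a_{u_j}^*(t_j)$, with $u_j\in Q_y$ and $t_j\in\R$. Let $\tn A_\gamma$ be the infimum of
\begin{align*}
\int2^p\exp\big(\gamma\max_jt_j^2\big)\,d|\mu|
\end{align*}
over all representations of $A$ as an integral of words at $y$ against a complex measure $\mu$. This norm is submultiplicative, invariant under adjoints, and dominates $\|A\|$. For real $t$ it satisfies $\tn{A(t)}_\gamma\le e^{2\gamma t^2}\tn A_{2\gamma}$.

By \eqref{eq:k}, $\tn{\bar c_y}_{16M}\le C$. A contour shift gives
\begin{align*}
b_u(i\tau)=\int k(s-i\tau)a_u(s)\,ds,\qquad d_y(i\tau)=\int\theta(t-i\tau)(1-\bar c_y)(t)\,dt .
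\end{align*}
Hence $\tn{d_y(i\tau)}_{8M}\le C$ for $|\tau|\le\beta$, and for $u\in Q_y$
\begin{align}\label{eq:bw}
\tn{b_u(i\tau)}_{8M}+\tn{w_y(i\tau)}_{8M}\le Ce^{CN}.
\end{align}
The constants here do not depend on $\kappa$. We choose $\kappa$ so small that the square of the right side is $O(R^\eta)$.

The weight restores the unit rate in the following sense.

\begin{lemma}\label{lem:rate}
For every operator $Z$, $\ |\omega((1-w_y\bar c_y)Z)|\lesssim\ell^{-1/2}\|Z\|$.
\end{lemma}

\begin{proof}
We drop the index $y$. With $e=\theta*\bar c-\bar c$, we have $1-w\bar c=d^N+we$. Using \eqref{eq:KMS} to move $w$ to the right,
\begin{align*}
|\omega((1-w\bar c)Z)|\le\big(\|\Gamma d^N\|_{\Sch_1}+\|w(i\beta)\|\,\omega(ee^*)^{1/2}\big)\|Z\|,
\end{align*}
where $\Sch_p$ denotes the Schatten classes. In both steps below we use \eqref{eq:HC} in the form
\begin{align}\label{eq:adot}
\dot a_u=-i\phi_ua_u+q_u=-ia_u\phi_u+q_u',
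\end{align}
where $q_u,q_u'$ are bounded odd polynomials in the orbitals near $u$.

\textbf{Step 1: $\|\Gamma d^N\|_{\Sch_1}\le1/R$.} Let $\|A\|_{(N)}=\|\Gamma^{1/2N}A\Gamma^{1/2N}\|_{\Sch_N}$. This norm is invariant under real time evolution and is at most $\|A\|$. With $s_j=(N-j+\frac12)/N$, we have the ordered product
\begin{align*}
\Gamma d^N=\prod_{j=1}^N\Gamma^{1/2N}d(i\beta s_j)\Gamma^{1/2N}.
\end{align*}
H\"older's inequality and \eqref{eq:k} give
\begin{align*}
\|\Gamma d^N\|_{\Sch_1}\le\big(e^{\lambda\beta^2}\max_u\|1-c_u\|_{(N)}\big)^N .
\end{align*}
Next,
\begin{align*}
1-c_u=-\int k(s)\int_0^s\{\dot a_u(t),a_u^*\}\,dt\,ds .
\end{align*}
By \eqref{eq:adot}, the anticommutator has the form $\phi_u(t)Z_1+Z_2\phi_u(t)+Z_3$ with $\|Z_j\|\le C$. We use the trace inequality $\Tr(ABA)^N\le\Tr A^NB^NA^N$ for $A,B\ge0$ \cite[Appendix B]{LT}. It gives $\|\Gamma^{1/2N}\phi_u\|_{\Sch_{2N}}\le\omega(\phi_u^{2N})^{1/2N}$. By H\"older's inequality, \eqref{eq:k} and Lemma~\ref{lem:pot},
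\begin{align*}
\|1-c_u\|_{(N)}\le\frac CN\big(1+\omega(\phi_u^{2N})^{1/2N}\big)=o(1).
\end{align*}
For large $R$ we conclude that $\|\Gamma d^N\|_{\Sch_1}\le e^{-N/\kappa}\le1/R$.

\textbf{Step 2: $\omega(ee^*)\lesssim\ell^{-1}$.} For all real $E$ we have $(1-e^{-E^2/4\lambda})^2\le CE(1-e^{-\beta E})$. Taking $E=E_j-E_i$ in an eigenbasis of $H$, we get
\begin{align*}
\omega(ee^*)\le C\sum_{i,j}|\bar c_{ij}|^2(p_i-p_j)(E_j-E_i)=C\big|\omega([\bar c,\dot{\bar c}^{\,*}])\big|
\le C\avg_{u,u'\in Q}\big|\omega([c_{u'},\dot c_u^*])\big| .
\end{align*}
By \eqref{eq:adot},
\begin{align*}
\dot c_u^*=\{\dot b_u^*,a_u\}+b_u^*q_u'+q_ub_u^*-ib_u^*a_u\phi_u-i\phi_ua_ub_u^*,\qquad\dot b_u^*=-\int k'(s)a_u^*(s)\,ds .
\end{align*}
We expand the commutator with $c_{u'}$ by the Leibniz rule. Each term contains one graded commutator controlled by \eqref{eq:LR1}, and the time integrals converge by \eqref{eq:k}. Whenever $\phi_u$ remains outside that commutator, it is the first or the last factor. It is then handled by the Cauchy-Schwarz inequality and $\omega(\phi_u^2)\le C$. Thus
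\begin{align*}
|\omega([c_{u'},\dot c_u^*])|\le CN^2\jb{u-u'}^{-1+\eta},
\end{align*}
and averaging over $Q$ gives the claim. The lemma follows from the two steps and \eqref{eq:bw}.
\end{proof}

\subsection{The Gram representation}

For even $Y$ we have $\partial_uY=\{a_u,[Y,a_u^*]\}$. Our regularization of $\omega(\partial_yY)$ is
\begin{align*}
\cL_y(Y)=\avg_{u\in Q_y}\omega\big(w_y\{b_u,[Y,a_u^*]\}\big).
\end{align*}
Set $B_{yu}=b_u^*w_y^*+w_y^*b_u^*(i\beta)$. By \eqref{eq:KMS}, $\cL_y(Y)$ is the average of $\omega(B_{yu}^*[Y,a_u^*])$. A second use of \eqref{eq:KMS} gives
\begin{align}\label{eq:T}
\cL_y(Y)=\omega(T_y^*Y),\qquad T_y=\avg_{u\in Q_y}\big(B_{yu}\,a_u(i\beta)-a_uB_{yu}\big).
\end{align}
Similarly, with $\tilde\phi_y=\phi_y-\omega(\phi_y)$,
\begin{align}\label{eq:S}
\beta(\phi_y;Y)=\omega(S_y^*Y),\qquad S_y=\int_0^\beta\tilde\phi_y(i\tau)\,d\tau .
\end{align}
We have no uniform bounds on $T_x$ and $S_x$. Their time averages, however, involve $a_u$ and $\phi_x$ only at real times:
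\begin{align}
X_x=\theta*T_x&=\avg_{u\in Q_x}\int\big(\theta(t-i\beta)B_{xu}(t-i\beta)a_u(t)-\theta(t)a_u(t)B_{xu}(t)\big)\,dt,\label{eq:X}\\
\Phi_x=\theta*S_x&=\int\Big(\int_0^\beta\theta(t-i\tau)\,d\tau\Big)\tilde\phi_x(t)\,dt.\label{eq:Phi}
\end{align}
By \eqref{eq:bw} and the choice of $\kappa$, the norms taken at $x$ satisfy
\begin{align}\label{eq:BX}
\tn{B_{xu}}_{8M}+\tn{B_{xu}(-i\beta)}_{8M}+\tn{X_x}_{4M}\le CR^\eta .
\end{align}

From now on $x,y\in\Lambda$ satisfy $|x-y|\le R$, and we set
\begin{align*}
r=1+\dist(Q_x,Q_y),\qquad\cE(x,y)=\min(\ell r^{-2},r^{-1})+\ell^{-1/2}r^{-1}.
\end{align*}
Note that $r^{-2}\le\cE(x,y)$.

\begin{lemma}\label{lem:A}
For $Y\in\{X_x,\Phi_x\}$, $\ |\cL_y(Y)-\omega(\partial_yY)|\lesssim\cE(x,y)$.
\end{lemma}

\begin{proof}
We first show that, for $u\sim u'$ in $Q_y$,
\begin{align}\label{eq:reg}
\|\partial_uY\|\lesssim r^{-1},\qquad
\|[a_u^*a_u,Y]\|+\|(\partial_u-\partial_{u'})Y\|+\|[b_u,\partial_uY]\|\lesssim r^{-2}.
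\end{align}
For $\Phi_x$ this follows by integrating \eqref{eq:LR1} and \eqref{eq:LR2}. For $X_x$, consider a word at $x$ of length $p$, and let $\tau=\max_j|t_j|$. By \eqref{eq:LR1}, its seminorm $|\cdot|_1$ at $u$ is at most $Cpe^{2M(\tau^2+s^2)}r^{-1+\eta}$. We then use \eqref{eq:LR2} and the Leibniz error bound from Step 4 of the proof of Lemma~\ref{lem:LR}. By induction on $p$, each of the three maps in \eqref{eq:LR2} sends the word to an operator of norm at most $Cp^2e^{4M(\tau^2+s^2)}r^{-2+2\eta}$. Integrating with \eqref{eq:BX} and \eqref{eq:k} proves \eqref{eq:reg}.

The operator $\partial_uY$ commutes with $a_u^*$, so
\begin{align*}
\{b_u,(\partial_uY)a_u^*\}=c_u\,\partial_uY+a_u^*[\partial_uY,b_u].
\end{align*}
Combining this with \eqref{eq:fact} and \eqref{eq:reg}, we get $\|\{b_u,[Y,a_u^*]\}-c_u\partial_uY\|\lesssim r^{-2}$. Joining $u$ to $y$ by a path in $Q_y$ also gives $\|\partial_uY-\partial_yY\|\lesssim\min(\ell r^{-2},r^{-1})$. Therefore
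\begin{align*}
|\cL_y(Y)-\omega(w_y\bar c_y\,\partial_yY)|\lesssim\min(\ell r^{-2},r^{-1}).
\end{align*}
We conclude by Lemma~\ref{lem:rate} with $Z=\partial_yY$.
\end{proof}

We next compare the effect of inserting an electron with the equilibrium response to a fixed charge. Their difference is measured by
\begin{align*}
\varrho_y(Y)=\omega(\partial_yY)-\beta(\phi_y;Y).
\end{align*}

\begin{lemma}\label{lem:B}
We have $|\varrho_y(\Phi_x)-\beta W(x,y)|\lesssim r^{-2}$ and $|\varrho_y(X_x)|\lesssim r^{-2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\Phi_x$.} By \eqref{eq:LR3}, \eqref{eq:duh} and the time invariance of $\omega$,
\begin{align*}
\omega(\partial_y\phi_x(t))&=\vc(x-y)+i\int_0^t\omega([\phi_y,\phi_x(s)])\,ds+O(e^{Mt^2}r^{-2+\eta}),\\
\beta(\phi_y;\phi_x(t))&=\beta(\phi_y;\phi_x)+i\int_0^t\omega([\phi_y,\phi_x(s)])\,ds .
\end{align*}
Hence $\varrho_y(\phi_x(t))=W(x,y)+O(e^{Mt^2}r^{-2+\eta})$. The functional $\varrho_y$ vanishes on constants, and the kernel in \eqref{eq:Phi} has integral $\beta$. This proves the first bound.

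\textbf{Step 2: $\omega(\partial_yX_x)$.} It suffices to treat one term $X=\theta*T$ of the average \eqref{eq:X}. We write $a=a_u$, $B=B_{xu}$, $T=Ba(i\beta)-aB$ and $\partial=\partial_y$. We apply \eqref{eq:leib} to \eqref{eq:X}. By \eqref{eq:LR1} and \eqref{eq:BX}, the products of two first derivatives contribute $\lesssim r^{-2}$. The terms in which $\partial$ acts on $B$ cancel exactly, because a contour shift and \eqref{eq:KMS} give
\begin{align*}
\int\theta(t-i\beta)\,\omega\big((\partial B(t-i\beta))\,a(t)\big)\,dt
&=\int\theta(t)\,\omega\big((\partial B(t))\,a(t+i\beta)\big)\,dt\\
&=\int\theta(t)\,\omega\big(a(t)\,\partial B(t)\big)\,dt .
\end{align*}
By \eqref{eq:KMS} again, the remaining terms equal
\begin{align*}
\int\big(\theta(t-i\beta)-\theta(t)\big)\,\omega\big(B(t-i\beta)\,\partial a(t)\big)\,dt .
\end{align*}
Introduce the entire functions
\begin{align*}
g(s)=\omega\big(B(-i\beta)[\phi_y(s),a]\big),\qquad G(t)=i\int_0^tg(-s)\,ds .
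\end{align*}
Using \eqref{eq:LR3} and \eqref{eq:BX}, we may replace $\omega(B(t-i\beta)\partial a(t))$ by $G(t)$, with a total error $\lesssim r^{-2}$. Up to this error, $\omega(\partial X)$ is therefore
\begin{align}\label{eq:common}
\int\theta(t)\big(G(t+i\beta)-G(t)\big)\,dt=-\int\theta(t)\int_0^\beta g(-t-i\tau)\,d\tau\,dt .
\end{align}

\textbf{Step 3: $\beta(\phi_y;X_x)$.} For any $Y$, \eqref{eq:KMS} gives
\begin{align*}
\omega(YT)=\omega(aYB)-\omega(YaB)=-\omega\big(B(-i\beta)[Y,a]\big).
\end{align*}
In particular $\omega(T)=0$ and $\omega(\phi_y(s)T)=-g(s)$. Hence
\begin{align*}
\beta(\phi_y;X)=\int\theta(t)\int_0^\beta\omega\big(\phi_y(-t-i\tau)T\big)\,d\tau\,dt
\end{align*}
is exactly \eqref{eq:common}. This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $A_x=T_x-S_x$ and $Y=\theta*A_x=X_x-\Phi_x$. By \eqref{eq:T} and \eqref{eq:S},
\begin{align*}
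\omega(A_y^*\,\theta*A_x)=\cL_y(Y)-\beta(\phi_y;Y)=\big(\cL_y(Y)-\omega(\partial_yY)\big)+\varrho_y(X_x)-\varrho_y(\Phi_x).
\end{align*}
Lemmas~\ref{lem:A} and~\ref{lem:B} now give the Gram representation
\begin{align*}
\big|\beta W(x,y)+\omega(A_y^*\,\theta*A_x)\big|\lesssim\cE(x,y).
\end{align*}
We multiply by $\nu_x\nu_y$, sum, and apply \eqref{eq:pos} to $\sum_x\nu_xA_x$. This yields
\begin{align*}
\beta\jb{\nu,W\nu}\lesssim\sum_{x,y}|\nu_x||\nu_y|\,\cE(x,y)\le\|\nu\|^2\max_y\sum_{|x-y|\le R}\cE(x,y).
\end{align*}
We have $\cE\le2$ for all pairs, and $r\ge|x-y|/2$ when $|x-y|>4\ell$. The last sum is thus at most
\begin{align*}
C\big(\ell^3+\ell R+\ell^{-1/2}R^2\big)\le CR^{12/7}.
\end{align*}
Since $\frac{12}7+10\eta<\frac74$, the first assertion follows.

For the second, we write $V(\nu)=\int_0^1F''(t\nu)\nu\,dt$. Here $F''(t\nu)$ is the screened interaction for the ionic charges $z-t\nu$, which satisfy our assumptions with $\zeta/2$ in place of $\zeta$.
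\end{proof}

\section{The defect problem}\label{sec:defect}

Let $\Omega\subset\Lambda$ be a set of diameter at most $R$ containing the supports of $\nu$ and $\psi$. By Lemma~\ref{lem:pot} and Theorem~\ref{thm:main}, there is $\Theta=CR^{7/4}$ such that
\begin{align}\label{eq:two}
\|\nabla F(\nu')\|_\infty\le C,\qquad\jb{f,F''(\nu')f}\le\Theta\|f\|^2
\end{align}
whenever $\|\nu'\|_\infty\le\zeta/2$ and $f$ is supported in $\Omega$.

In case (i), the missing lower bound is Gaussian domination. This is known \cite{FP,KK,Mi}, and we recall the short argument. In case (ii) it comes from an integration by parts in the disorder, in the spirit of \cite{AW}.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
\textbf{Step 1: Gaussian domination in case (i).} We show that $F(\nu')\ge F(0)$ for all real $\nu'$. Put $\rho=n-1$. Up to a constant, $H(z-\nu')$ is the sum of the hopping term and
\begin{align*}
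\tfrac12\jb{\rho+\nu',\vc(\rho+\nu')}+\tfrac U2\|\rho\|^2 .
\end{align*}
Apply the Trotter formula with $p$ factors. In the $j$th factor, write the exponential of the interaction as
\begin{align*}
\E\exp\big(i\jb{\xi_j,\rho+\nu'}+i\jb{\xi_j',\rho}\big),
\end{align*}
where $\xi_j$ and $\xi_j'$ are independent centered Gaussian vectors with covariances $\beta\vc/p$ and $\beta U/p$.

For fixed fields, the trace is $e^{i\sum_j\jb{\xi_j,\nu'}}$ times a product of two equal traces, one for each spin, which do not depend on $\nu'$. The particle-hole transformation $a_{x\sigma}\mapsto(-1)^{x_1+x_2+x_3}a_{x\sigma}^*$ preserves the hopping and changes the sign of $a_{x\sigma}^*a_{x\sigma}-\frac12$. Composed with complex conjugation, it leaves each factor of these traces invariant. The traces are therefore real, and their product is nonnegative. The partition function is thus largest at $\nu'=0$.

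\textbf{Step 2: conclusion in case (i).} By Step 1, $\nabla F(0)=0$ and $V(\nu)=\nabla F(\nu)$. Let $f=1_\Omega V(\nu)/\Theta$. Enlarging the constant in $\Theta$ if necessary, we have $\|f\|_\infty\le1/4$. Two Taylor expansions using \eqref{eq:two} give
\begin{align*}
F(0)\le F(\nu-f)\le F(\nu)-\frac{\|1_\Omega V(\nu)\|^2}{2\Theta}\le F(0)+\frac\Theta2\|\nu\|^2-\frac{\|1_\Omega V(\nu)\|^2}{2\Theta}.
\end{align*}
Hence $\|1_\Omega V(\nu)\|\le\Theta\|\nu\|$, which proves (i).

\textbf{Step 3: case (ii).} Fix $t\in[0,1]$ and a deterministic $f$ supported in $\Omega$, and let $Z=\jb{f,F''(t\nu)f}$. The variables $s_y=\pi_y'(z_y)/\pi_y(z_y)$ are independent and centered, with variance at most $I$. Since $F$ depends only on $z-\nu$, integration by parts in $z$ gives
\begin{align*}
\E Z=\E\Big[\jb{f,\nabla F(t\nu)}\sum_yf_ys_y\Big].
\end{align*}
By the first bound in \eqref{eq:two},
\begin{align*}
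|\E Z|\le C\sqrt I\,\|f\|_{\ell^1}\|f\|\le C\sqrt I\,R^{3/2}\|f\|^2 .
\end{align*}
By the second bound, $Z\le\Theta\|f\|^2$ almost surely. Therefore
\begin{align*}
\E|Z|=2\,\E\max(Z,0)-\E Z\le CR^{7/4}\|f\|^2 .
\end{align*}
Polarization with $f=\psi/\|\psi\|\pm\nu/\|\nu\|$ gives $\E|\jb{\psi,F''(t\nu)\nu}|\le CR^{7/4}\|\psi\|\|\nu\|$. Integrating over $t\in[0,1]$ proves (ii).
\end{proof}

\end{document}
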